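# Self-Consistent Electric Flux Tubes in a Thermal Monopole Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao and Shuryak argued that uncondensed monopoles can hold an electric flux tube, and estimated the threshold from a step-like field and one integrated Maxwell equation. We treat the same ideal gas with the local Maxwell equation and an unrestricted field profile. The control parameter is the Landau diamagnetic susceptibility $G$ of the gas. We prove that no tube of any shape or flux exists for $G\le4.6$, and no axisymmetric one for $G\le22.9$, whereas the earlier criterion admits tubes in a Boltzmann gas from $G\approx15.5$. Conversely, we prove that exact solutions exist at sufficiently large $G$, and find their asymptotic tension, which is $2\pi n/(M\ln G)$ for non-relativistic monopoles. A further bound holds uniformly up to Bose condensation. For the mass and coupling proposed for the quark-gluon plasma at $1.3T_c$, it excludes equilibrium tubes in the ideal gas at every density.

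## I. INTRODUCTION

### A. Flux tubes above the deconfinement temperature

In the dual superconductor picture, a monopole condensate squeezes electric flux into tubes. Lattice data show tube-like fields also above $T_c$ [1], where the condensate is gone. Liao and Shuryak [2], cited below as LS, proposed that thermal monopoles can take over its role. They solved the scattering problem for a uniform field inside a cylinder, and matched the field to the induced current integrated over the interior. For a non-relativistic gas of density $n$, mass $M$ and charges $\pm g$, with two flux quanta, they found a tube when $\lambda_L/\lambda_{dB}\le0.13$. Here $\lambda_L^2=M/g^2n$ and $\lambda_{dB}^2=1/\pi MT$.

Later work treated tubes of finite length [3] and classical dissipation [4]. The review [5] still relies on the LS construction, and lists the entropy of the tube as an open problem. That construction fixes the profile by hand and drops the current outside the cylinder. To our knowledge it has remained open whether the full equations have any nonzero solution, and under what conditions.

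### B. How a normal gas can trap flux

A classical gas in equilibrium carries no current, by the Bohr–van Leeuwen theorem. In the quantum gas, a closed Euclidean path enclosing a phase $\Phi$ adds a term proportional to $1-\cos\Phi$ to the free energy [6]. Most paths therefore favor a weaker field. Only those with $\Phi\sin\Phi<0$, which requires $|\Phi|>\pi$, help to maintain it. A thin tube with an integer number of flux quanta is nearly invisible to the paths around it, and it must become visible before it can lose its flux.

A related mechanism is known for normal metal rings and cylinders [7], and has recently been studied for a metal pierced by a solenoid [8]. Our gas is homogeneous, so the field has to create its own hole.

We turn this picture into three results.

(i) A tube requires $G>4.6$, and an axisymmetric tube requires $G>22.9$.

(ii) In a relativistic Bose gas with $s$ species and chemical potential $0\le\mu\le10T$, a tube requires $sg^2/4\pi>75/(2.2+\mu/T)$, however close the gas is to condensation.

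(iii) For each integer $d\ge1$ and sufficiently large $G$, there is an exact solution whose core holds nearly $d$ flux quanta. Its tension is given by Eq. (34).

Section II sets up the free energy and the field equation. Section III sums all partial waves for an arbitrary radial profile. Results (i) and (ii) are derived in Section IV, and (iii) in Section V. Section VI applies them to the quark-gluon plasma, and Section VII concludes.

## II. FREE ENERGY OF A FLUX TUBE

### A. The monopole gas

We set $\hbar=c=k_B=1$. The field is $E(x)\hat z$ with $x\in\mathbb R^2$. We write $b=gE=\operatorname{curl}a$, $H_a=(-i\nabla-a)^2$ and $\|b\|^2=\int b^2d^2x$.

The gas consists of $s$ species of spinless bosons, half with each sign of charge, at a common fugacity $z$ below condensation. Complex conjugation exchanges the two signs, so the gas is locally neutral. As in LS, the field is classical, and monopole interactions and vacuum polarization are omitted.

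A transverse level $H_a=\lambda$ contributes $-\int\rho(t)e^{-t\lambda}dt$ to the grand potential per unit length. Expanding the Bose logarithm and integrating over $p_z$ gives, for non-relativistic and relativistic monopoles,

$$\rho_{NR}(t)=sT\sqrt{\frac{MT}{2\pi}}\sum_{\ell\ge1}\frac{z^\ell}{\ell^{3/2}}\,\delta\Big(t-\frac{\ell}{2MT}\Big),\qquad z<1,\tag{1}$$

$$\rho_{R}(t)=\frac{s}{4\pi t^2}\sum_{\ell\ge1}z^\ell e^{-M^2t-\ell^2/4T^2t},\qquad z=e^{\mu/T},\ \mu<M.\tag{2}$$

The second formula uses

$$e^{-c\epsilon}=\int_0^\infty\frac{c\,dt}{\sqrt{4\pi t^3}}\,e^{-c^2/4t-t\epsilon^2}.\tag{3}$$

Boltzmann statistics keeps only $\ell=1$. In every case $\rho$ is positive, has finite moments, and gives weight $O(e^{-c/t})$ to the interval $(0,t)$. We define

$$W=\int\rho\,dt=2\pi n\Big\langle\frac1\epsilon\Big\rangle,\qquad \chi=\frac1{12\pi}\int t\rho\,dt,\qquad G=g^2\chi,\tag{4}$$

where $\epsilon$ is the monopole energy, equal to $M$ in the non-relativistic case. Explicitly,

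$$\chi_{NR}=\frac{n}{12M^2T}\frac{\mathrm{Li}_{1/2}(z)}{\mathrm{Li}_{3/2}(z)},\qquad \chi_R=\frac{s}{24\pi^2}\sum_{\ell\ge1} z^\ell K_0(\ell M/T).\tag{5}$$

Thus $G$ is the magnitude of the Landau susceptibility.

### B. The local Maxwell equation

Let $P_t$ be the law of a Brownian bridge $\omega$ from $0$ to $0$, of duration $t$ and variance rate 2 per component. On planar loops $x+\omega$ put $d\nu_t=d^2x\,dP_t/4\pi t$. The Feynman–Kac–Itô formula [6] gives

$$D_t[b]\equiv\int d^2x\,\big[e^{-tH_0}-e^{-tH_a}\big](x,x)=\int d\nu_t\,(1-\cos\Phi_b),\qquad \Phi_b=\oint_{x+\omega}a.\tag{6}$$

At fixed $\omega$, the linear map $\Phi:b\mapsto\Phi_b$ is a Fourier multiplier. Its symbol $w(q)$ is the flux of $e^{iq\cdot x}$ through $\omega$. For $q$ along the first axis, $w=(iq)^{-1}\int e^{iq\omega_1}d\omega_2$. Averaging over $\omega_2$ and then $\omega_1$ gives the familiar polarization function,

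$$\langle|w|^2\rangle=\frac{2t}{q^2}\int_0^1\big(1-e^{-tq^2u(1-u)}\big)du\le\frac{t^2}3.\tag{7}$$

Hence $\Phi$ extends to all $b\in L^2$, and

$$\int d\nu_t\,\Phi_b^2\le\frac{t\|b\|^2}{12\pi},\qquad 0\le D_t[b]\le\frac{t\|b\|^2}{24\pi}.\tag{8}$$

With $d\nu=\rho(t)dt\,d\nu_t$, the excess free energy per unit length is

$$F[b]=\frac{\|b\|^2}{2g^2}+\int d\nu\,(1-\cos\Phi_b).\tag{9}$$

By (8), $F$ is continuously differentiable on $L^2$.

The equilibrium current is minus the derivative of the second term with respect to the vector potential. The dual Maxwell equation $\nabla\times\vec E=-\vec J_M$ therefore says that $F$ is stationary under smooth, compactly supported $\delta a$. These variations conserve the total flux, but their curls are dense in $L^2$. The equation is thus equivalent to

$$b=-g^2\,\Phi^*\sin\Phi_b,\tag{10}$$

where $\Phi^*$ is the adjoint of $\Phi:L^2(\mathbb R^2)\to L^2(\nu)$.

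By a *flux tube* we mean any nonzero solution $b\in L^2$ of (10). Its tension is $\sigma=F[b]>0$. Spreading a fixed flux over a growing area sends $F$ to zero, so a tube is at best metastable.

### C. Localization

We now check that every such solution is localized. The starting point is the estimate

$$\langle|\partial_q^jw|^4\rangle^{1/4}\le C_j\,t^{1+j/2}(1+tq^2)^{-1/2}.\tag{11}$$

By scaling it suffices to take $t=1$. For $|q|\ge1$, use the transverse plane-wave potential of $e^{iq\cdot x}$. Its $q$-derivatives are divergence free, so they have no Itô correction, and they are bounded by $C(1+|x|)^j/|q|$. For $|q|\le1$, use the Fock–Schwinger gauge, in which all derivatives of the potential are polynomially bounded.

The bridge is a martingale plus the drift $-\omega_u\,du/(1-u)$. Both $\sup|\omega|$ and the total variation of the drift have all moments. The Burkholder–Davis–Gundy inequality then gives (11). It follows that $\Phi$ and all its repeated commutators with the coordinates are bounded from $H^{-1}$ to $L^2(\nu)$.

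For a solution $b$, put $U=\sin\Phi_b/\Phi_b$ and $\mathcal L=1+g^2\Phi^*U\Phi$, so that $\mathcal Lb=0$. We have $|U|\le1$, and $U\ge0$ outside the set $\mathcal E=\{|\Phi_b|>\pi\}$.

The operator $1_{\mathcal E}\Phi$ is compact. Its part with $|q|>K$ has norm $O(1/K)$, and its part with $|q|\le K$ is Hilbert–Schmidt, by $1_{\mathcal E}\le\Phi_b^2/\pi^2$ and (11). Therefore $\liminf\,(u,\mathcal Lu)\ge1$ along any sequence of unit vectors $u$ tending weakly to zero.

Suppose that $b_j=x_1^jb\in L^2$. Commuting powers of $x_1$ through $\mathcal L$ and using $\mathcal Lb=0$ shows that $x_1\mathcal Lb_j\in L^2$. Let $\zeta_\varepsilon=\sin(\varepsilon x_1)/\varepsilon$. Since $\|[\mathcal L,\zeta_\varepsilon]\|\le\|[\mathcal L,x_1]\|$, the vectors $\mathcal L\zeta_\varepsilon b_j$ stay bounded as $\varepsilon\to0$.

If $x_1b_j$ were not in $L^2$, the unit vectors $u=\zeta_\varepsilon b_j/\|\zeta_\varepsilon b_j\|$ would tend weakly to zero with $\mathcal Lu\to0$, which is impossible. By induction, in both coordinates, $|x|^jb\in L^2$ for all $j$. The adjoint $\Phi^*$ and its commutators map into $H^1$, so (10) also gives $|x|^j\nabla b\in L^2$. In particular, the total flux is finite.

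## III. MONOPOLE PATHS AROUND AN AXISYMMETRIC TUBE

### A. The sum over partial waves

We use a theorem of Lawler and Werner: the measure $\int\nu_t\,dt/t$, on loops with starting point and parametrization forgotten, is conformally invariant [9]. See [10] for the version on Riemann surfaces.

Map the punctured plane to the cylinder $(\ln r,\phi)$. A loop there has a duration $S$ and a winding number $k$, and takes the form

$$\ln r_\tau=y_0+X_\tau,\qquad \phi_\tau=\phi_0+2\pi k\tau/S+Y_\tau,$$

where $X$ and $Y$ are independent bridges of duration $S$. After integration over $\phi_0$, its weight is $e^{-\pi^2k^2/S}dS\,dy_0/2S^2$. Its planar duration is $t=\int_0^Sr_\tau^2d\tau$, so $dy_0=dt/2t$. For quantities invariant under rotation and change of starting point, we obtain

$$d\nu_t=\frac{dS}{4S^2}\sum_{k\in\mathbb Z}e^{-\pi^2k^2/S}\,dP_S(X)\,dP_S(Y),\qquad r_\tau^2=\frac{t\,e^{2X_\tau}}{\int_0^Se^{2X}d\tau}.\tag{12}$$

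Scaling extends this from almost every $t$ to every $t$.

For radial $b$, let $\alpha(r)=\int_0^rb\,r'dr'$ be the number of flux quanta within radius $r$. The Schwarz inequality gives

$$\alpha(r)^2\le r^2\|b\|^2/4\pi.\tag{13}$$

At fixed $S$, $X$ and $k$, the phase $\Phi_b=\int\alpha\,d\phi$ is Gaussian. Its mean is $2\pi k\bar\alpha$ and its variance is $2V$, where

$$\bar\alpha=\frac1S\int_0^S\alpha(r_\tau)d\tau,\qquad V=\int_0^S(\alpha(r_\tau)-\bar\alpha)^2d\tau.$$

Poisson summation gives

$$\Theta(S,\bar\alpha)\equiv\sum_ke^{-\pi^2k^2/S}\cos2\pi k\bar\alpha=\sqrt{\frac S\pi}\sum_{m\in\mathbb Z}e^{-S(m-\bar\alpha)^2}>0.\tag{14}$$

Writing $\langle\cdot\rangle_S$ for the average over $X$, we find

$$D_t=\int_0^\infty\frac{dS}{4\sqrt\pi S^{3/2}}\Big\langle\sum_{m\in\mathbb Z}\Big[e^{-m^2S}-e^{-\int_0^S(m-\alpha(r_\tau))^2d\tau}\Big]\Big\rangle_S.\tag{15}$$

The integer $m$ is the angular momentum. The sum is nonnegative for every path, because it comes from averaging $1-\cos\Phi_b$. As a check, constant $\alpha\in[0,1]$ gives the known Aharonov–Bohm value $D_t=\alpha(1-\alpha)/2$ [11].

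### B. The flux seen by a path

The quantity $2\pi S\bar\alpha$ is the scalar product of $b$ with $\int d\tau\,1_{|x|<r_\tau}$. Therefore

$$\bar\alpha^2\le\frac{\|b\|^2N}{4\pi S^2},\qquad N=\iint\min(r_\tau,r_{\tau'})^2\,d\tau\,d\tau'.\tag{16}$$

The average of $N$ can be found exactly. For real $m>0$ define

$$Z(m)=\frac1t\int_0^\infty\frac{dS}{4\sqrt\pi S^{3/2}}\,e^{-m^2S}\langle N\rangle_S.\tag{17}$$

By (12), this does not depend on $t$.

For a free planar path with given radial motion, the angle increment is Gaussian with variance $2S$. The sector $k=0$ thus has weight $\sqrt{\pi/S}$ relative to the loop measure of the radial heat kernel. Comparing with (12), the latter is precisely the measure $dS\,dP_S/4\sqrt\pi S^{3/2}$ in (17).

In planar time $du=r^2d\tau$ we have $S=\int du/r^2$ and $N=\iint du\,du'/r_>^2$, where $r_>$ is the larger radius. The factor $e^{-m^2S}$ then produces the radial heat kernel $p_m$ with potential $m^2/r^2$:

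$$Z(m)=\int_0^tdu\iint\frac{p_m(u;r,r')\,p_m(t-u;r',r)}{r_>^2}\,r\,dr\,r'dr'.$$

Integrating against $e^{-t}dt$ leaves $Z$ unchanged and replaces each kernel by the resolvent $I_m(r_<)K_m(r_>)$. Thus

$$Z(m)=2\int_0^\infty\frac{dr}r\,K_m(r)^2\int_0^rI_m(r')^2\,r'dr'.$$

We use the standard formulas

$$I_m^2=\sum_{j\ge0}a_jr^{2m+2j},\qquad a_j=\frac{4^{-m-j}\,\Gamma(2m+2j+1)}{j!\,\Gamma(2m+j+1)\,\Gamma(m+j+1)^2},$$

$$\int_0^\infty r^{p-1}K_m^2\,dr=\frac{2^{p-3}}{\Gamma(p)}\,\Gamma\big(\tfrac p2+m\big)\,\Gamma\big(\tfrac p2\big)^2\,\Gamma\big(\tfrac p2-m\big).$$

They give $a_j\int_0^\infty r^{2m+2j+1}K_m^2dr=1/[2(2m+2j+1)]$, and so

$$Z(m)=\sum_{j\ge0}\frac1{(2m+2j+1)(2m+2j+2)}=\int_0^\infty\frac{e^{-2m\xi}}{e^\xi+1}\,d\xi.$$

Inverting the Laplace transform (17) by means of (3), we arrive at

$$\langle N\rangle_S=4t\int_0^\infty\frac{\xi\,e^{-\xi^2/S}}{e^\xi+1}\,d\xi.\tag{18}$$

## IV. CONDITIONS FOR SELF-CONSISTENCY

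### A. The critical susceptibility

The scalar product of (10) with $b$ is

$$\frac{\|b\|^2}{g^2}=-\int d\nu\,\Phi_b\sin\Phi_b.\tag{19}$$

For every real $\varphi$ we have $-\varphi\sin\varphi\le c_0\varphi^2$, where $c_0=\max(-\sin\varphi/\varphi)<0.21724$. Equation (8) then gives $1\le c_0G$. A tube of any cross section and any flux therefore requires

$$\boxed{G>4.6.}\tag{20}$$

For radial fields we can do much better. Put $\varphi_k=2\pi k\bar\alpha$. Averaging $\Phi_b\sin\Phi_b$ over $Y$ and summing over $k$ gives

$$e^{-V}\Big[2V\,\Theta(S,\bar\alpha)+\sum_ke^{-\pi^2k^2/S}\varphi_k\sin\varphi_k\Big]\ge-c_0\sum_ke^{-\pi^2k^2/S}\varphi_k^2.\tag{21}$$

The term with $V$ can be dropped because $\Theta>0$, so only the mean winding phase can support the tube.

Now insert (16) and (18), and use $\int_0^\infty S^{-4}e^{-c/S}dS=2/c^3$. The result is

$$-\int d\nu_t\,\Phi_b\sin\Phi_b\le c_0c_1\frac{t\|b\|^2}{12\pi},\qquad c_1=48\sum_{k\ge1}\int_0^\infty\frac{\pi^2k^2\,\xi\,d\xi}{(e^\xi+1)(\xi^2+\pi^2k^2)^3}.\tag{22}$$

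To evaluate $c_1$, differentiate the digamma representation

$$\psi(x+\tfrac12)=\ln x+2\int_0^\infty\frac{y\,dy}{(y^2+x^2)(e^{2\pi y}+1)}$$

twice with respect to $x^2$, and set $x=k/2$. The $k$th term of $c_1$ becomes

$$\frac3{4\pi^2}\Big[\psi''\big(\tfrac{k+1}2\big)-\frac2k\,\psi'\big(\tfrac{k+1}2\big)+\frac8{k^2}\Big].$$

For $k=1,2,3$ the brackets are

$$8-\frac{\pi^2}3-2\zeta(3),\qquad 22-\frac{\pi^2}2-14\zeta(3),\qquad \frac{32-\pi^2}9-2\zeta(3).$$

The corresponding terms are below $0.17524$, $0.01797$ and $0.00417$. For $k\ge4$, dropping $\xi^2$ in the denominator bounds each term by $4/\pi^2k^4$, and their sum by $0.00304$.

Hence $c_1<0.2005$. Equations (19) and (22) give $1\le c_0c_1G$, so an axisymmetric tube of any profile and any flux requires

$$\boxed{G>22.9.}\tag{23}$$

Conditions (20) and (23) hold for both kinematics and both statistics. They exclude unstable solutions as well as stable ones.

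### B. Non-relativistic Boltzmann gas

Here $G=g^2n/12M^2T=(\pi/12)(\lambda_{dB}/\lambda_L)^2$, and (23) implies

$$\lambda_L/\lambda_{dB}<0.107.\tag{24}$$

The LS value $0.13$ corresponds to $G\approx15.5$. Between these two thresholds the integrated equation has solutions, but the local equation has no axisymmetric one.

A second identity follows from Derrick's scaling argument [12]. For $b_\lambda(x)=\lambda b(\sqrt\lambda\,x)$,

$$F[b_\lambda]=\lambda\frac{\|b\|^2}{2g^2}+\int\rho(t)\,D_{\lambda t}[b]\,dt.\tag{25}$$

By Section II C, $b_\lambda$ is differentiable in $L^2$ for every tube. The derivative of (25) therefore vanishes at $\lambda=1$.

In the Boltzmann gas the matter term is $(2\pi n/M)D_t$ with $t=1/2MT$. At fixed $n$, $M$ and $g$, the entropy per unit length thus obeys

$$T\mathcal S=\frac{2\pi n}M\,t\,\partial_tD_t=-\frac12\int E^2d^2x.\tag{26}$$

This answers the entropy question of [5] for this gas. The entropy is negative, and the internal-energy tension $\sigma+T\mathcal S$ lies strictly between $0$ and $\sigma$. The cancellation of energy against entropy conjectured there for QCD does not occur in this model.

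### C. Relativistic Bose gas

As $\mu\to M$, the susceptibility diverges and (20) gives no restriction. The scaling identity covers this region. Changing variables in (25) before differentiating, we get

$$\frac{\|b\|^2}{2g^2}=\int_0^\infty(t\rho)'\,D_t\,dt.\tag{27}$$

Assume $0\le\mu\le10T$ and $\mu<M$. Put $\delta=1/(2T\sqrt t)$ and $v=\mu\sqrt t$. Then

$$t\rho=\frac s{4\pi}\,e^{-(M^2-\mu^2)t}\sum_{\ell\ge1}y_\ell,\qquad y_\ell=\frac{e^{-(\ell\delta-v)^2}}t,$$

$$t^2y_\ell'=(\ell^2\delta^2-v^2-1)\,e^{-(\ell\delta-v)^2}.$$

The exponential prefactor is decreasing and at most one. With $\alpha_g=g^2/4\pi$, Eqs. (8) and (27) give

$$1\le\frac{s\alpha_g}{12\pi}J,\qquad J=\int_0^\infty\frac{dt}t\,\Sigma_+,\qquad \Sigma=\sum_{\ell\ge1}t^2y_\ell',\tag{28}$$

where the subscript $+$ denotes the positive part. We split $J$ at $\delta=1$.

*The region $\delta\ge1$.* Here $v\le\mu/2T$. Each $y_\ell$ first increases and then decreases with $t$. Let $t_*$ be the end of its interval of increase within this region. Its contribution is at most

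$$\int_0^{t_*}t\,y_\ell'\,dt\le t_*y_\ell(t_*)\le e^{-(\ell-\mu/2T)_+^2}.$$

Bounding the sum over $\ell$ by an integral gives at most $\mu/2T+\sqrt\pi/2$.

*The region $\delta\le1$.* Poisson summation gives

$$\sum_{\ell\in\mathbb Z}y_\ell=\frac{\sqrt\pi}{t\delta}\sum_{j\in\mathbb Z}e^{-\pi^2j^2/\delta^2}\cos\frac{\pi j\mu}{T\delta^2}.$$

Differentiating, with $\delta^{-2}\propto t$,

$$\sum_{\ell\in\mathbb Z}t^2y_\ell'\le\frac{\sqrt\pi}\delta\Big[-\frac12+\sum_{j\ge1}\Big(1+\frac{2\pi^2j^2+20\pi j}{\delta^2}\Big)e^{-\pi^2j^2/\delta^2}\Big]<-\frac{0.878}\delta.$$

The last sum is largest at $\delta=1$, where it is below $0.0044$. To remove the terms with $\ell\le0$, use $1+v^2-\ell^2\delta^2\le e^{v^2-\ell^2\delta^2}$ and sum by Poisson again:

$$-\sum_{\ell\le0}t^2y_\ell'\le\sum_{j\ge0}e^{-2j^2\delta^2}\le\frac12+\frac{0.636}\delta.$$

Thus $\Sigma\le\frac12-0.24/\delta$. This region contributes at most

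$$2\int_{0.48}^1\Big(\frac12-\frac{0.24}\delta\Big)\frac{d\delta}\delta<0.215.$$

Altogether $J<1.102+\mu/2T$. By (28), a tube of any cross section and any flux requires

$$\boxed{s\,\alpha_g>\frac{75}{2.2+\mu/T}.}\tag{29}$$

## V. EXISTENCE AND TENSION OF THE FLUX TUBE

Fix the shape of $\rho$, that is, $z$ and $M/T$, and let $G$ grow. For a Bose gas this means large $s\alpha_g$. Put $\hat\rho=\rho/W$ and $L=\ln G$, and choose the thermal unit of length in which $\int t\hat\rho\,dt=1$. Then

$$f[b]\equiv\frac{F[b]}W=\frac{\|b\|^2}{24\pi G}+\int\hat\rho\,D_t[b]\,dt.$$

We first show that a thin tube is cheap, then that a barrier surrounds it, and finally minimize inside the barrier. All fields in this section are radial.

The range of the bridge $X$ is distributed as $\sqrt S\,\mathcal R$, where $\mathcal R$ has all moments. The reflection principle gives $\langle\mathcal R\rangle=\sqrt\pi$.

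### A. The cost of a thin tube

Take a uniform field with an integer number $d$ of flux quanta inside the radius $e^{-h}$. The following estimate is a form of the logarithmic law for the planar Wiener sausage [13].

A path that misses the disk contributes zero to (15). Any other path contributes at most $\sum_me^{-m^2S}\le1+\sqrt{\pi/S}$.

Since $\max r^2\ge t/S$, a path that meets the disk has $\sqrt S\,\mathcal R\ge h+\frac12\ln(t/S)$. For any $\varepsilon>0$ we have $\ln\sqrt S\le\varepsilon\sqrt S-\ln\varepsilon$. Such a path therefore has

$$\sqrt S\ge\frac H{\mathcal R+\varepsilon},\qquad H=h+\tfrac12\ln t+\ln\varepsilon.$$

For $H>0$, integration over $S$ gives

$$D_t\le\frac{\sqrt\pi+\varepsilon}{2\sqrt\pi H}+\frac{\langle(\mathcal R+\varepsilon)^2\rangle}{4H^2}.$$

For $t\ge h^{-2}$ we have $H\ge h-\ln h+\ln\varepsilon$. Smaller $t$ carry weight $O(e^{-ch^2})$, and there $D_t=O(e^{2h})$ by (8). Since $\varepsilon$ is arbitrary, $\int\hat\rho D_t\,dt\le(1+o(1))/2h$ as $h\to\infty$.

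The field term in $f$ is $d^2e^{2h}/6G$. Choosing $e^{2h}=G/L^2$, we obtain

$$f[b_{\rm trial}]\le\frac{1+o(1)}L.\tag{30}$$

### B. The barrier

Define the enclosed flux averaged over one e-fold of radius,

$$A(h)=\int_h^{h+1}\alpha(e^{-y})\,dy.$$

Suppose that $A(h)$ is at distance at least $\eta$ from the integers, where $0<\eta\le\frac12$. Let $\Lambda$ be the minimum, over the interval $[-h-1,-h]$, of the occupation density (local time) of $\ln r_\tau$. By the Schwarz inequality,

$$\int_0^S(m-\alpha(r_\tau))^2d\tau\ge\Lambda\,(m-A(h))^2.$$

The sum in (15) is nonnegative, and its first part is at least one. Hence, whatever the rest of the profile,

$$f[b]\ge B_\eta(h)\equiv\int\hat\rho\,dt\int\frac{dS}{4\sqrt\pi S^{3/2}}\Big\langle\Big[1-2\sum_{j\ge0}e^{-\Lambda(j+\eta)^2}\Big]_+\Big\rangle_S.\tag{31}$$

To find the large-$h$ behavior, rescale $S=h^2\tilde S$ and $X_\tau=h\tilde X_{\tau/h^2}$. The measure acquires a factor $1/h$. At fixed $t$, $\tilde S$ and $\tilde X$, Laplace's method applied to (12) gives

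$$h^{-1}\ln r=\tilde X-\max\tilde X+o(1),$$

where the error is constant along the path. By continuity of local time, $\Lambda/h$ tends to the local time of $\tilde X$ at the level $\max\tilde X-1$.

Ray's theorem states that Brownian local time is almost surely positive throughout the interior of the range [14]. It passes to the bridge by absolute continuity before the final time. Therefore $\Lambda\to\infty$ whenever the range of $\tilde X$ exceeds one. Fatou's lemma now gives

$$\liminf_{h\to\infty}\,hB_\eta(h)\ge\int_0^\infty\frac{d\tilde S}{4\sqrt\pi\tilde S^{3/2}}\,\mathrm{Prob}\big(\sqrt{\tilde S}\,\mathcal R>1\big)=\frac{\langle\mathcal R\rangle}{2\sqrt\pi}=\frac12.\tag{32}$$

In particular there is an $h_0>0$, independent of $G$, such that

$$f[b]\ge\frac1{4h}\qquad\text{if }h\ge h_0\text{ and }A(h)\in\mathbb Z+\tfrac12.\tag{33}$$

### C. The solution

Fix an integer $d\ge1$. Let $\mathcal U_d$ be the set of radial $b\in L^2$ with $|A(h_0)-d|\le\frac12$. It is weakly closed, because $A(h_0)$ is a bounded linear functional of $b$. For large $G$ it contains the trial field.

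A minimizing sequence for $f$ in $\mathcal U_d$ is bounded in $L^2$, so a subsequence converges weakly. The corresponding functions $\alpha(r)$ converge pointwise, and they are locally bounded by (13). The nonnegative integrand of (15) then converges on every path. Fatou's lemma and the weak lower semicontinuity of the norm show that the limit is a minimizer.

For large $G$, Eq. (30) puts the minimum below $1/4h_0$. By (33), the minimizer lies in the interior of $\mathcal U_d$, and it is therefore stationary under all radial variations. By rotation invariance, the gradient of $F$ at a radial field is itself radial, so it vanishes. *The minimizer is an exact nonzero solution of (10).*

This solution is a local minimum among axisymmetric fields. Every continuous path of such fields from it to $b=0$ crosses $F\ge W/4h_0$.

We next find its tension. From $f\le2/L$ and (13), we have $\alpha(r)^2\le12Gr^2/L$. Thus $A(L/2)\to0$, while $A(h_0)>\frac12$. There is therefore an $h\in(h_0,L/2)$ with $A(h)=\frac12$, and (33) forces $h\ge L/8$. Equations (31) and (32) then give

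$$f\ge\frac{1-o(1)}{2h}\ge\frac{1-o(1)}L.$$

This matches (30). We conclude that for each $d\ge1$ there is a finite $G_d$ such that a tube exists for all $G>G_d$, with

$$\boxed{\sigma=\frac{2\pi n\langle1/\epsilon\rangle}{\ln G}\,\big(1+o(1)\big),\qquad G\to\infty.}\tag{34}$$

For the non-relativistic Boltzmann gas, $G_d$ depends only on $d$.

The same bounds locate the flux. Fix $0<\eta<\frac12$, and choose $h_\eta\ge h_0$ such that $2hB_\eta(h)\ge1-\eta/2$ for $h\ge h_\eta$. For large $G$ we then have $B_\eta(h)>f$ throughout $h_\eta\le h\le(1-\eta)L/2$. On this interval $A(h)$ stays within $\eta$ of an integer. By (33) it crosses no half-integer between $h_0$ and $h_\eta$, so that integer is $d$:

$$|A(h)-d|<\eta\qquad\text{for }h_\eta\le h\le(1-\eta)L/2.\tag{35}$$

Nearly $d$ quanta are thus held within a radius $G^{-1/2+o(1)}$ in thermal units. This is the London length up to a factor $G^{o(1)}$. We do not claim that the total flux is exactly quantized.

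Yung found a similar inverse logarithm, also independent of $d$, for vortices in a condensate with a very light Higgs field [15]. Here there is no condensate, and the thermal length takes the place of the Higgs wavelength.

## VI. CONSEQUENCES FOR THE QUARK-GLUON PLASMA

At $T\approx1.3T_c$, LS take $\alpha_g\approx1$ and $M/T\approx1$–$1.2$, and infer a critical density $n/T^3\approx2$–$3$. They obtain it from an ensemble with one sharp transverse momentum. That ensemble is not a Gibbs state, and our bounds do not apply to it. They do show that a thermal ideal gas cannot reproduce the estimate.

Write $n=\sum_\ell\ell\,n_\ell$, where $n_\ell$ is the density of exchange cycles of length $\ell$. In the relativistic gas, $\ell^2n_\ell=sz^\ell M^2TK_2(\ell M/T)/2\pi^2$. Since $K_0<K_2$, Eq. (5) gives for both kinematics

$$G\le\frac{\pi\alpha_g}{3M^2T}\sum_\ell\ell^2n_\ell.\tag{36}$$

For a Boltzmann gas with the LS parameters this is $G\le\pi$, below even (20). An axisymmetric tube would need $n/T^3>21$, at least seven times their estimate.

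The $n_\ell$ have been measured in SU(2) lattice gauge theory [16]. At $1.315T_c$, the first three values of $n_\ell/T^3$ are $0.297$, $3.83\times10^{-3}$ and $1.7\times10^{-4}$, so $\sum\ell^2n_\ell\approx0.314\,T^3$. Doubling this for SU(3), as in [3], an ideal gas with these densities has $G\lesssim0.66\,\alpha_g(T/M)^2$. For the parameters above, this is more than thirty times smaller than (23) requires.

Bose enhancement cannot close the gap. Consider the relativistic gas with $T\le M\le2T$ and $s\alpha_g\le17$. At $\alpha_g=1$ this allows even $s=2(N_c^2-1)=16$ species. For $0\le\mu<M$, condition (29) fails, since its right side exceeds $17.8$. For $\mu<0$, Eq. (5) and $\int_0^\infty K_0(x)dx=\pi/2$ give $G\le s\alpha_gT/12M<4.6$. *With these parameters there is no equilibrium tube of any shape or flux, at any density below condensation.*

## VII. SUMMARY AND OUTLOOK

We have studied the LS flux tube problem with no assumption about the profile, and with the Maxwell equation imposed at every point. Their qualitative idea is correct: an uncondensed ideal gas can sustain a flux tube. We have proved that such solutions exist, that they are localized, and that their tension obeys (34). The approximate threshold is replaced by the necessary conditions (20), (23) and (29), which exclude this mechanism for the parameters proposed near $T_c$.

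Two questions about the ideal gas remain. The constant $22.9$ is not claimed to be sharp, and the existence proof gives no numerical value for $G_d$, so the exact threshold is still unknown. We have also shown local stability only for straight, axisymmetric deformations.

If thermal monopoles with these parameters are responsible for the tubes seen on the lattice, the explanation must use an ingredient omitted here. The natural candidates are monopole interactions, the finite length of the tube, and the transient currents considered in [3, 4].
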